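\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\tN}{\tau_{N}}
\newcommand{\tc}{\tau_{\texttt{crk=c}}}
\newcommand{\tPG}{\tau_{\texttt{PGr}}}
\newcommand{\tconn}{\tau_{\texttt{k-conn}}}
\newcommand{\tcog}{\tau_{\texttt{k-cogir}}}
\newcommand{\tcrt}{\tau_{\texttt{k-crt}}}

\title{Random representable matroids: large minors, high connectivity and the critical number}
\author{Claude}
\date{Autonomous unpublished manuscript}

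\begin{document}
\maketitle

\begin{abstract}
Independent uniform vectors of $\FF_q^n$ are revealed one at a time. For every $\FF_q$-representable matroid $N$ of rank at most $n$, we determine when $N$ appears as a minor, up to a factor polynomial in $n+|N|$. We find the asymptotic value of this time for most matroids of moderate size, and for projective geometries of every rank. We also locate, within a bounded number of steps, the time at which the matroid becomes vertically $k$-connected, for all $k\le n$, and we complete the asymptotics of the critical number. This closes the three ranges left open by Gao, Mausberg and Nelson.
\end{abstract}

\section{Introduction}

In the random graph process, the time at which a fixed subgraph appears is decided by its densest part~\cite{ER,Bol}. Kelly and Oxley~\cite{KO82,KO84} began a parallel theory for matroids over a finite field. Gao, Mausberg and Nelson~\cite{GMN} studied one of their models as a process. Their theorems on minors, connectivity and the critical number each leave a range of the parameters open, and these ranges are the subject of this paper.

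Fix a prime power $q$. Let $v_1,v_2,\ldots$ be independent uniform vectors in $\FF_q^n$, let $A_m=[v_1,\ldots,v_m]$, and write $M[A_m]$ for the column matroid of $A_m$. Asymptotics are as $n\to\infty$, implicit constants may depend on $q$, and a.a.s.\ means with probability $1-o(1)$. We write $X=x+O_p(1)$ if a.a.s.\ $|X-x|\le f$ whenever $f\to\infty$. Logarithms are natural unless a base is shown. We use throughout
\[
[r]_q=\frac{q^r-1}{q-1},\qquad H(y)=(1+y)\log(1+y)-y\log y .
\]

\subsection{Minors}

Let $N$ be a non-free $\FF_q$-representable matroid, possibly depending on $n$, with rank $r\le n$ and co-rank $c=|N|-r$. Let $\tN$ be the first step at which $M[A_m]$ has an $N$-minor, and write $\tPG$ when $N=PG(r-1,q)$. Clearly $\tN\ge\tc$, the first step at which $A_m$ has co-rank $c$. Altschuler and Yang~\cite{AY} showed that $\tN=n+O_p(1)$ for fixed $N$. For growing $N$ the following is known.

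\begin{thm}[Theorems 4 and 7 and Remark 8 of~\cite{GMN}]\label{thm:old}
\leavevmode
\begin{enumerate}[(a)]
\item If $rq^{rc}=o(n)$ then a.a.s.\ $\tN=\tc$.
\item Let $r\to\infty$ and $\zeta=[r]_q$. Then a.a.s.\ $n+\zeta-r\le\tPG\le n+(1+o(1))\zeta\log\zeta$. If $r=\omega(\log n)$ then a.a.s.\ $\tPG\sim\zeta\log\zeta$.
\end{enumerate}
\end{thm}

Our first result needs no assumption on the size or structure of $N$. For $X\subseteq E(N)$ let $\crk(X)=|X|-\rk(X)$, and define
\[
\theta(N)=\max_{\emptyset\ne X\subseteq E(N)}\frac{r\,\crk(X)}{n-r+|X|}.
\]

\begin{thm}\label{thm:all}
Let $N$ be any non-free $\FF_q$-representable matroid of rank $r\le n$ and co-rank $c$. For every $f\to\infty$, a.a.s.
\[
q^{\theta(N)}/f\le\tN\le(n+c)^6q^{\theta(N)}.
\]
\end{thm}

\begin{remark}
We have not optimised the exponent $6$, but some polynomial factor is needed. If $N$ consists of $n$ coloops and $c$ loops, then $\theta(N)=n$ while $\tN$ has order $cq^n$. For simple $N$ we get $\log_q\tN=\theta(N)+O(\log n)$, because $c\ge n^2$ forces $\theta(N)\ge r-1$, and then Theorem~\ref{thm:old}(b) gives the upper bound.
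\end{remark}

For matroids of moderate size we can be much more precise, and only the product $rc$ matters.

\begin{thm}\label{thm:medium}
Suppose that $|N|=o(n)$ and $\min\{r,c\}=\omega(\log n)$. Then a.a.s.\ $\log_q\binom{\tN}{n}\sim rc$. Moreover, a.a.s.
\begin{enumerate}[(a)]
\item $\tN-n\sim rc/\log_q(n/(rc))$, if $rc=o(n)$;
\item $\tN\sim(1+y)n$ where $H(y)=a\log q$, if $rc\sim an$ for a fixed $a>0$;
\item $\tN\sim(n/e)\,q^{rc/n}$, if $rc=\omega(n)$ and $|N|=o(n^{2/3})$.
\end{enumerate}
\end{thm}

Next we replace $q^{rc}$ by $q^c$ in Theorem~\ref{thm:old}(a). In terms of $r$ and $c$ this is best possible.

\begin{thm}\label{thm:hit}
Fix $\eps>0$.
\begin{enumerate}[(a)]
\item If $rq^c=o(n)$, or if $r\to\infty$ and $rq^c\le(1-\eps)n$, then a.a.s.\ $\tN=\tc$.
\item If $r\to\infty$, $rq^c\ge(1+\eps)n$, and $N$ consists of $r$ coloops and $c$ loops, then a.a.s.\ $\tN>\tc$.
\end{enumerate}
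\end{thm}

The asymptotic value of $\tPG$ for $\log_qn\le r=O(\log n)$ was left open in~\cite[Remark 8]{GMN}. Let $\sigma(b,k)$ be the probability that $b$ balls, thrown independently and uniformly into $k$ bins, leave no bin empty. Put $\Psi(1)=1$, and for $\lambda>1$ put
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=\lambda-\rho+(\lambda-1)\log(1-e^{-\rho}),\quad\text{where $\rho>0$ solves }\frac{\rho}{1-e^{-\rho}}=\lambda.
\end{equation}
Let $x_0=1.844\ldots$ be the positive root of $H(x)=x$.

\begin{thm}\label{thm:PG}
Suppose that $r\to\infty$ and $r\le n$. Let $\zeta=[r]_q$.
\begin{enumerate}[(a)]
\item If $\zeta\le(x_0-\eps)n$ for a fixed $\eps>0$ then a.a.s.\ $\tPG=n+\zeta-r$.
\item If $\zeta=\Theta(n)$ then $\tPG=m^*+O_p(1)$, where $m^*$ is the least $m\ge n$ such that
\[
\binom{m}{n-r}\sigma(m-n+r,\zeta)\ge1.
\]
If $\zeta\sim xn$ with $x\ge x_0$ then $m^*\sim(1+\lambda x)n$, where $\lambda\ge1$ is the unique solution of $H(\lambda x)=x\Psi(\lambda)$.
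\item If $\zeta=\omega(n)$ then a.a.s.\ $\tPG\sim\zeta\log(\zeta/n)$.
\end{enumerate}
\end{thm}

Thus the lower bound in Theorem~\ref{thm:old}(b) is exact until the geometry has about $1.844n$ points, whatever the field. If $\zeta=n^{a+o(1)}$ with $a>1$, then $\tPG\sim(1-1/a)\zeta\log\zeta$ and neither bound is tight. Theorems~\ref{thm:all} and~\ref{thm:medium}--\ref{thm:PG} are proved in Section~\ref{sec:minors}.

\subsection{Connectivity}

The vertical connectivity $\kappa(M)$ is the minimum of $\rk(V_1)+\rk(V_2)-\rk(M)+1$ over partitions $(V_1,V_2)$ of $E(M)$ into two non-spanning sets. It is $\infty$ if there is no such partition. Let $\tconn$ be the first step at which $A_m$ has rank $n$ and $\kappa(M[A_m])\ge k$; the rank condition excludes degenerate initial steps. Let $\tcog$ be the first step at which $A_m$ has rank $n$ and every cocircuit has at least $k$ elements. Both properties persist when columns are added. In rank $n$ a finite $\kappa$ is at most $n-1$, so the case $k=n$ corresponds to $\kappa=\infty$.

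Kordecki and {\L}uczak~\cite{KL} located $\tconn$ within $O_p(1)$ for fixed $k$. To state what is known for larger $k$, let
\begin{align*}
\Phi_t(y)&=t\log\frac{1+y}{t}+(1+y-t)\log\frac{1+y}{1+y-t}+t\log(q-1)-y\log q,\\
\hat m&=\frac{2n\log q}{2\log q-\log(2q-1)}.
\end{align*}
For $0<t\le1$ the concave function $\Phi_t$ has a unique positive root $y_t$.

\begin{thm}\label{thm:oldconn}
\leavevmode
\begin{enumerate}[(a)]
\item (Theorem 4.4 of~\cite{KO84}) A.a.s.\ $\tau_{\texttt{n-conn}}\le(1+o(1))\hat m$.
\item (Theorem 19 of~\cite{GMN}) If $k\to\infty$ and $k=o(n)$ then a.a.s.\ $\tconn-n\sim k\log_q(n/k)$. If $k\sim tn$ with $0<t<1$ then a.a.s.\ $\tconn\ge(1+y_t-o(1))n$.
\end{enumerate}
\end{thm}

For linear $k$ the upper bound of~\cite[Theorem 4.5]{KO84} does not match this lower bound, and the asymptotic value of $\tconn$ was posed as an open problem in~\cite{GMN}. We determine it up to a bounded error.

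\begin{thm}\label{thm:conn}
Suppose that $k\to\infty$ and $k\le n-1$. Let $m_k$ be the least $m\ge n$ such that $\binom{m}{k-1}(q-1)^{k-1}\le q^{m-n}$.
\begin{enumerate}[(a)]
\item $\tconn=m_k+O_p(1)$. In particular, if $k\sim tn$ with $0<t\le1$ then a.a.s.\ $\tconn\sim(1+y_t)n$.
\item If $n-k\to\infty$ then a.a.s.\ $\tconn=\tcog$.
\item $\tau_{\texttt{n-conn}}=\hat m+O_p(1)$, and $\hat m-m_{n-1}=\Theta(n)$.
\end{enumerate}
\end{thm}

So the connectivity stays at $n-1$ for a linear number of steps before it becomes infinite. For $q=2$ this lasts from about step $4.40n$ to about step $4.82n$. The proof is in Section~\ref{sec:conn}.

\subsection{Critical number}

Let $\tcrt$ be the first step at which every $(n-k)$-dimensional subspace of $\FF_q^n$ contains a nonzero column of $A_m$. This is when the critical number of $M[A_m]$, with loops deleted, first exceeds $k$. Theorem 20 of~\cite{GMN} states that a.a.s.\ $\tcrt\sim-k(n-k)\log q/\log(1-q^{-k})$ if $n-k\ge\log_qn+\log_q\log n+\omega(1)$. A short argument in Section~\ref{sec:crit} covers the remaining $k$.

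\begin{thm}\label{thm:crit}
If $1\le d=n-k=o(n)$ then a.a.s.\ $\tcrt\sim dnq^n\log q/(q^d-1)$.
\end{thm}

Together the two results give $\tcrt\sim-k(n-k)\log q/\log(1-q^{-k}+q^{-n})$ for all $1\le k\le n-1$. For bounded $d$, Theorem~\ref{thm:crit} is a small submatroid threshold of the kind found in~\cite{KO82}, applied to the uncovered points.

\subsection{Other related work}

Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP} proved that a uniformly random binary matroid on $m$ elements is a.a.s.\ universal for minors on $\Omega(\sqrt m)$ elements. They fix the ground set of the minor and take a second moment over the ways of removing the other elements. Our proof of Theorem~\ref{thm:medium} shares this outline. Minors of sparse random matrices are studied in~\cite{CFP,GN}.

The row space of $A_m$ is a random linear code. Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW} found thresholds for configurations of boundedly many codewords by examining their subcodes. Lemma~\ref{lem:contract} applies this idea in growing dimension. The estimate of $\tcog$ is the classical fact that random linear codes lie on the Gilbert--Varshamov bound (see~\cite{BF}). The condition $\kappa=\infty$ says that the code is intersecting (see~\cite{BSS}), so Theorem~\ref{thm:conn}(c) shows that the first moment bound for such codes (see~\cite{Yang}) is the true threshold for random codes.

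\section{Preliminary}

We follow~\cite{Oxley} for matroid terminology. For a matrix $A$ and a set $X$ of column indices, $A_X$ is the corresponding submatrix and $\spn{A_X}$ is the span of its columns. A \emph{uniform} matrix has independent uniform entries in $\FF_q$. The letter $f$ denotes an integer function of $n$ that tends to infinity as slowly as we need. We pass to subsequences freely in order to separate asymptotic cases.

Let $\gamma_i$ be the probability that $i\le n$ uniform vectors in $\FF_q^n$ are independent, and let $\gbinom{n}{i}$ be the number of $i$-dimensional subspaces of $\FF_q^n$. The usual product formulas, with $\prod_{j\ge1}(1-2^{-j})>1/4$, give for all $0\le i\le n$
\begin{equation}\label{eq:basic}
\gamma_i\ge\max\{1/4,\,1-q^{i-n}\},\qquad q^{i(n-i)}\le\gbinom{n}{i}\le4q^{i(n-i)}.
\end{equation}
In particular, a.a.s.\ $A_{n-f}$ has independent columns and, by transposing, $A_{n+f}$ has rank $n$.

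When the rank $r$ of a minor is given we put $h=n-r$. For an independent set $J$ of $h$ columns of $A_m$, let $Q_J$ be an $r\times n$ matrix with kernel $\spn{(A_m)_J}$, chosen as a function of this kernel. The contraction of $J$ is represented by $A_m/J:=Q_J(A_m)_{[m]\setminus J}$, which is uniform given the columns in $J$. If $A_m$ has rank $n$, then each minor of rank $r$ is a restriction of such a contraction~\cite[Lemma 3.3.2]{Oxley}.

\begin{lemma}\label{lem:bins}
The function $\Psi$ is continuous, decreasing and convex on $[1,\infty)$. For integers $b\ge k\ge1$:
\begin{enumerate}[(a)]
\item $e^{-k}\le\sigma(b,k)\le e\sqrt b\,\exp(-k\Psi(b/k))$;
\item $\sigma(b,k)=\exp(-k\Psi(\lambda)+o(k))$ if $k\to\infty$ and $b/k\to\lambda<\infty$;
\item $\sigma(b,k)\le\exp(-k(1-1/k)^b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\rho$ as in~\eqref{eq:Psi} we have $\Psi(\lambda)=\lambda-\lambda\log\lambda+\lambda\log\rho-\log(e^\rho-1)$, and the partial derivative of this expression in $\rho$ vanishes. Hence $\Psi'(\lambda)=\log(1-e^{-\rho})$, which is negative and increasing. Continuity at $1$ is clear from~\eqref{eq:Psi}.

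Let $\xi$ be a sum of $k$ independent Poisson$(\rho)$ variables, each conditioned to be positive. Then $\ex\xi=\lambda k$ and
\[
\sigma(b,k)=\frac{b!}{k^b}[z^b](e^z-1)^k=\frac{b!\,(e^\rho-1)^k}{(k\rho)^b}\,\pr(\xi=b).
\]
Part (a) follows from $b!\le e\sqrt b(b/e)^b$ and $\sigma(b,k)\ge\sigma(k,k)=k!/k^k$. In (b) it remains to prove the lower bound when $\lambda>1$. Use the $\rho$ belonging to a fixed $\lambda'\in(1,\lambda)$. By Chebyshev's inequality some $b'\sim\lambda'k$ has $\pr(\xi=b')\ge1/k$. Thus $\sigma(b,k)\ge\sigma(b',k)=\exp(-k\Psi(\lambda')+o(k))$, and we let $\lambda'\to\lambda$. Part (c) holds because the bin loads are negatively associated~\cite{DR}, so that $\sigma(b,k)\le(1-(1-1/k)^b)^k$.
\end{proof}

\section{Minors}\label{sec:minors}

\subsection{Arbitrary matroids}

A matroid can have many inequivalent representations~\cite{OVW}, and any of them may appear in $A_m$. We first show that there are only exponentially many. The proof uses a linear version of Duke's notion of freedom~\cite{Duke}.

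\begin{lemma}\label{lem:reps}
There is $C=C(q)\ge1$ such that, for every matroid $N$, at most $C^{|N|}$ subspaces of $\FF_q^{E(N)}$ are kernels of matrices representing $N$.
\end{lemma}

\begin{proof}
Let $\operatorname{rep}(N)$ be the number of these subspaces. After fixing a basis of $N$, it is the number of $a\times b$ matrices $R$ such that $[I\mid R]$ represents $N$, where $a=\rk(N)$ and $b=\crk(N)$. Transposition gives $\operatorname{rep}(N)=\operatorname{rep}(N^*)$, so we may assume $b\ge a$ and $b\ge1$.

Fix such an $R$. For a column $e$ of $R$, let $L_e$ be the span of all vectors that can replace $R_e$ without changing the matroid. Put $d=8q\log(2q)$. We claim that at most $b/2$ columns have $\dim L_e\ge d$.

Let $y\in\FF_q^a$ be a row vector with independent entries, each chosen uniformly with probability $1/(4q)$ and set to zero otherwise. Let $Z$ be the set of columns of $[I\mid R]$ annihilated by $y$. Call a column $e$ of $R$ \emph{exposed} if $yR_e=0$ but $yL_e\ne0$. If $e$ is in the closure of $Z\setminus\{e\}$, then so is every replacement for it, and $yL_e=0$. Hence exposed columns are coloops of $N|Z$. Together with the $a-|\operatorname{supp}y|$ columns of $I$ in $Z$ they form an independent set. So there are at most $|\operatorname{supp}y|$ of them, and their expected number is at most $b/(4q)$.

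On the other hand, $\pr(yR_e=0)\ge1/q$, since $yR_e$ is uniform or zero once we know which entries of $y$ were chosen uniformly. The condition $yL_e=0$ determines $\dim L_e$ entries of $y$ from the others, so it has probability at most $(1-1/(8q))^{\dim L_e}$; this is Odlyzko's argument~\cite{Odl}. Thus a column with $\dim L_e\ge d$ is exposed with probability at least $1/(2q)$, and the claim follows.

By averaging, some $e$ has $\dim L_e<d$ for at least half of the matrices $R$. On these matrices, deleting column $e$ is at most $q^d$-to-one. Hence $\operatorname{rep}(N)\le2q^d\operatorname{rep}(N\setminus e)$, and induction gives the lemma with $C=2q^d$.
\end{proof}

A uniform matrix with $r$ rows annihilates a given $j$-dimensional subspace with probability $q^{-rj}$. Apply Lemma~\ref{lem:reps} to $N|X$, and sum over the contracted set and the positions of the elements of $X$. This shows that if $m-n\to\infty$ then, for any $X\subseteq E(N)$,
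\begin{equation}\label{eq:first}
\pr(\tN\le m)\le o(1)+\binom mh(Cm)^{|X|}q^{-r\crk(X)}.
\end{equation}

For the upper bound we lift $N$ to a matroid of rank $n$ that has no dense part. Fix $0<\alpha\le1$. Call a matrix \emph{$\ell$-sparse} if $\crk(X)\le\alpha(|X|+\ell)$ for every set $X$ of its columns. For a matrix $Y$ and a row vector $\beta$, let
\[
Y^\beta=\begin{bmatrix}1&\beta\\0&Y\end{bmatrix}.
\]

\begin{lemma}\label{lem:lift}
Let $\ell\ge1$ and $w\ge2$, and let $Y$ be an $\ell$-sparse matrix with at most $w$ columns.
\begin{enumerate}[(a)]
\item There is a $\beta$ such that $Y^\beta$ is $(\ell-1)$-sparse.
\item For uniform $\beta$, the probability that $Y^\beta$ is not $(\ell-1)$-sparse is at most $3wq^{1-\alpha\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $X$ of columns of $Y$, let $Z_X$ be the space of vectors in $\ker Y$ supported on $X$. It has dimension $\crk(X)$. The function $g(X)=\crk(X)-\alpha|X|$ is supermodular and at most $\alpha\ell$, so
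\begin{equation}\label{eq:super}
g(X\cap X')\ge g(X)+g(X')-\alpha\ell.
\end{equation}
Call $X$ \emph{bad for $\beta$} if $\beta Z_X=0$ and $g(X)>\alpha(\ell-1)$. In $Y^\beta$, the set $X$ together with the new column has co-rank $\crk(X)$. The set $X$ alone has co-rank $\crk(X)$ if $\beta Z_X=0$, and $\crk(X)-1$ otherwise. As $\alpha\le1$, the matrix $Y^\beta$ is $(\ell-1)$-sparse unless some set is bad.

For (a), choose $\beta$ with the fewest bad sets. Suppose there is one, and let $X$ be a bad set maximising $g$. As $g(X)>0$, we may pick $e\in X$. Obtain $\beta'$ by adding $1$ to the entry $\beta_e$, and let $X'$ be bad for $\beta'$. Both $\beta$ and $\beta'$ annihilate $Z_{X\cap X'}$, so all vectors in this space vanish at $e$. If $e\in X'$, then~\eqref{eq:super} gives
\[
g\big((X\cap X')\setminus\{e\}\big)=g(X\cap X')+\alpha>g(X).
\]
This subset of $X$ is bad for $\beta$, contradicting the choice of $X$. So $e\notin X'$, and therefore $X'$ is bad for $\beta$ and differs from $X$. Thus $\beta'$ has fewer bad sets than $\beta$, a contradiction.

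For (b), let $p$ be the probability that a uniform $\beta$ has a bad set, and put $t=\lceil\alpha^{-1}\log_qw\rceil$. Take $t$ independent uniform vectors. Suppose that each has a bad set, and let $X$ be the intersection of these $t$ sets. Then all $t$ vectors annihilate $Z_X$, and $g(X)>\alpha(\ell-t)$ by~\eqref{eq:super}. A union bound over such $X$ gives
\[
p^t\le\sum_Xq^{-t\alpha(|X|+\ell-t)}\le(1+1/w)^wq^{-t\alpha(\ell-t)}.
\]
Hence $p\le3q^{\alpha t-\alpha\ell}\le3wq^{1-\alpha\ell}$.
\end{proof}

We will count lifts with weights. Let $T_0$ be a random matrix with $n$ rows and column set $\Omega$, and let $T=GT_0$, where $G$ is an independent uniform element of $GL_n(\FF_q)$. For $V\subseteq\Omega$ and a matrix $U$ with $n$ rows and column set $V$, define $\varphi_V(U)=q^{n|V|}\pr(T_V=U)$. The distribution of $T_V$ is uniform given its kernel. So if $\dim\ker U=j$ then
\begin{equation}\label{eq:density}
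\varphi_V(U)=\gamma_{|V|-j}^{-1}\,q^{nj}\,\pr(\ker T_V=\ker U).
\end{equation}
Let $U,U'$ be uniform matrices with column set $\Omega$ which agree on $V$ and are otherwise independent. Conditioning on $U_V$ gives
\begin{equation}\label{eq:moments}
\ex\varphi_\Omega(U)=1,\qquad\ex\,\varphi_\Omega(U)\varphi_\Omega(U')=\ex\,\varphi_V(U_V)^2=\ex\,\varphi_V(T_V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $\theta=\theta(N)$. For the lower bound let $m=\lfloor q^\theta/f\rfloor$. If $m\le n/2$ then $M[A_m]$ is a.a.s.\ free. Otherwise apply~\eqref{eq:first} at step $4m$ to a set $X$ attaining $\theta$. This gives
\[
\pr(\tN\le4m)\le o(1)+(4Cmq^{-\theta})^{h+|X|}=o(1).
\]

For the upper bound let $\alpha=\max_{X\ne\emptyset}\crk(X)/(h+|X|)$, so that $0<\alpha\le1$ and $\theta=r\alpha$. Put
\[
w=n+c,\qquad h_0=\min\{h,\lceil3\alpha^{-1}\log_qw\rceil\}.
\]
Let $Y$ be a matrix with $r$ rows representing $N$. It is $h$-sparse. Apply the operation $Y\mapsto Y^\beta$ a total of $h-h_0$ times, with independent uniform vectors $\beta$. By Lemma~\ref{lem:lift}(b), the result is $h_0$-sparse with probability at least $1-3qh/w^2\ge1/2$. Condition on this event, and then apply Lemma~\ref{lem:lift}(a) $h_0$ times. We obtain a random $0$-sparse $n\times w$ matrix $T_0$. Its $h$ new columns are independent, and contracting them gives $N$. Define $\Omega$, $T$ and $\varphi_V$ as above.

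Let $V\ne\emptyset$, and let $K$ be a possible value of $\ker T_V$, viewed inside $\FF_q^\Omega$. Its dimension $j$ is at most $\alpha|V|$. A vector of $K$ is determined by its coordinates in $E(N)$. So for $T_0$ to annihilate $K$, each of the $h-h_0$ random vectors $\beta$ must satisfy $j$ independent affine equations. Allowing for the conditioning, $\pr(\ker T_V=K)\le2q^{-(h-h_0)j}$. By~\eqref{eq:basic} and~\eqref{eq:density},
\[
\max_U\varphi_V(U)\le8q^{(r+h_0)\alpha|V|}\le\big(8qw^3q^\theta\big)^{|V|}.
\]

Let $s=\lfloor w^5q^\theta\rfloor$, and split the columns of $A_{ws}$ into $w$ blocks of size $s$, indexed by $\Omega$. Let $Z$ be the sum of $\varphi_\Omega(U)$ over the $s^w$ submatrices $U$ with one column from each block. Two random such choices coincide on $V$ with probability $s^{-|V|}$. Hence, by~\eqref{eq:moments},
\[
\frac{\ex Z^2}{(\ex Z)^2}\le\left(1+\frac{8qw^3q^\theta}{s}\right)^w=1+O(1/w).
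\]
So a.a.s.\ $Z>0$, and then $M[A_{ws}]$ has an $N$-minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
Let $k=|N|$ and $D=k(\log n+rc/n)$, so that $D=o(rc)$. We prove that a.a.s.
\begin{equation}\label{eq:medium}
\log_q\binom{\tN}{n}=rc+O(D).
\end{equation}
The theorem then follows from Stirling's formula, noting that $D=o(n)$ in case (c).

Consider any $m$ with $q^{rc/2}\le\binom mn\le q^{2rc}$. Since $(m/n)^n\le\binom mn\le m^{m-n}$, we have $k\log m=O(D)$ and $m-n=\omega(k)$. As $\binom mh\le\binom mnm^k$, inequality~\eqref{eq:first} with $X=E(N)$ gives
\begin{equation}\label{eq:medlow}
\pr(\tN\le m)\le o(1)+\binom mnq^{-rc+O(D)}.
\end{equation}

For the other direction take $T_0=\left[\begin{smallmatrix}I_h&B\\0&Y\end{smallmatrix}\right]$, where $Y$ represents $N$ and $B$ is uniform. The distribution of $T=GT_0$ is invariant under permutations of its first $h$ columns. Suppose that $V$ consists of all columns except $t$ of the first $h$. Then $\dim\ker T_V$ is the nullity of a uniform $t\times c$ matrix. It is at most $c$, and it is at least $j$ with probability at most $q^{j(c-t)}$. As before, a given $j$-dimensional kernel has probability at most $q^{-hj}$. So~\eqref{eq:density} gives $\ex\varphi_V(T_V)\le4q^{rc}$ for every $t$, and for $t\ge2k$ it gives
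\[
\ex\varphi_V(T_V)\le(1-q^{c-t})^{-1}+4\sum_{j\ge1}q^{j(r+c-t)}=1+o(1).
\]

Let $E$ index the last $k$ columns of $A_m$. Let $Z=\sum_J\varphi_\Omega((A_m)_{J\cup E})$, summed over the $h$-subsets $J$ of $[m-k]$. There are $\binom{m-k}{h}\ge\binom mnm^{-k}$ terms. For each $J$, at most $m^{4k}$ sets $J'$ have $|J\setminus J'|<2k$. By~\eqref{eq:moments} and Chebyshev's inequality,
\begin{equation}\label{eq:medup}
\pr(\tN>m)\le\pr(Z=0)\le o(1)+q^{rc+O(D)}\Big/\binom mn.
\end{equation}
One step changes $\log\binom mn$ by $O(\log m)=O(D)$, so~\eqref{eq:medlow} and~\eqref{eq:medup} imply~\eqref{eq:medium}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
We use the exposure from the proof of~\cite[Theorem 4]{GMN}. Call a column \emph{new} if it is outside the span of its predecessors. A.a.s.\ the first $n-f$ columns are new. Stop at step $\tc$, and condition on the positions and values of the new columns. The other $c$ columns are independent, and each is uniform in the span of the new columns before it. Taking the new columns as a basis, we represent the current matroid $M$ by $[I\mid R]$. Here $R$ has at most $n$ rows, and its first $n-f$ rows are independent and uniform in $\FF_q^c$.

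For (a), let $[I_r\mid R']$ represent $N$. Contracting a basis element deletes a row of $R$. So it suffices that the rows of $R'$ form a subsequence of the rows of $R$. A greedy search finds them with probability at least $\pr(\operatorname{Bin}(n-f,q^{-c})\ge r)$, which tends to $1$ under either hypothesis.

For (b), every minor is obtained by contracting an independent set and deleting a coindependent set. If the co-rank is unchanged, then the deleted set is empty. A coloop of a contraction of $M$ is a coloop of $M$, so an $N$-minor requires $r$ zero rows in $R$. Their number is at most $f+\operatorname{Bin}(n-f,q^{-c})$, which is a.a.s.\ less than $r$ when $f=o(r)$.
\end{proof}

\subsection{Projective geometries}

Let $b=m-h$, and let $\cP$ be a nonempty set of $r\times b$ matrices that is closed under invertible row operations and column permutations. Let $p$ be the probability that a uniform matrix lies in $\cP$, and put $\mu=\binom mhp$.

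For $Y\in\cP$ and an $s$-dimensional space $S\subseteq\FF_q^r$ of row vectors, let $SY$ be the $s\times b$ matrix obtained by applying a basis of $S$ to $Y$. Let $z(S,Y)$ be its number of zero columns. Let $p(S,Y)$ be the probability that appending $r-s$ uniform rows to $SY$ gives a member of $\cP$. Neither quantity depends on the basis. Define
\begin{equation}\label{eq:Delta}
\Delta=\max_{Y\in\cP}\sum_{S\ne0}\binom{h+z(S,Y)}{h}p(S,Y).
\end{equation}
The sum has at most $q^{r^2}$ terms.

\begin{lemma}\label{lem:contract}
Suppose that $r\to\infty$ and $\min\{h,b\}=\omega(r)$. With probability at least $1-o(1)-O(\Delta/\mu)$, there is an independent $h$-set $J$ with $A_m/J\in\cP$.
\end{lemma}

\begin{proof}
Write $A=A_m$, and let $Z$ count these sets $J$. By~\eqref{eq:basic}, $\ex Z=\gamma_h\mu\sim\mu$. Let $W_J$ be the row space of $Q_J$. We split the pairs $(J,J')$ counted by $Z^2$ into two kinds.

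\emph{Pairs with $W_J\cap W_{J'}=0$.} Let $t=|J'\setminus J|$. Condition on $A_{J\cap J'}$ and on the spaces $\spn{A_J}$ and $\spn{A_{J'}}$, which have dimension $h$ and together span $\FF_q^n$. The images under $Q_J$ and $Q_{J'}$ of the columns outside $J\cup J'$ are independent and uniform. The matrices $A_{J'\setminus J}$ and $A_{J\setminus J'}$ are independent, and their distributions are invariant under right multiplication by $GL_t(\FF_q)$. So $Q_JA_{J'\setminus J}$ and $Q_{J'}A_{J\setminus J'}$, which have rank $r$, are independent and uniform among the $r\times t$ matrices of rank $r$.

By~\eqref{eq:basic}, both contractions therefore lie in $\cP$ with probability at most $16p^2$, and at most $(1+o(1))p^2$ if $t\ge2r$. For a random pair $(J,J')$, the variable $t$ is hypergeometric with mean $hb/m=\omega(r)$, so almost all pairs have $t\ge2r$. Pairs of this kind contribute at most $(1+o(1))\mu^2$ to $\ex Z^2$.

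\emph{Pairs with $W_J\cap W_{J'}\ne0$.} Fix $J$, a possible value $Q$ of $Q_J$ with row space $W$, and $Y\in\cP$. We condition on $QA_J=0$, on $QA_{[m]\setminus J}=Y$, and on $J$ being independent. Given the first two events, the third has probability at least $1/4$, so we drop it at the cost of a factor $4$.

Identify $W$ with $\FF_q^r$ through $Q$, and fix $S\subseteq W$ of dimension $s\ge1$. At most $4q^{(r-s)h}$ spaces $W'$ of dimension $r$ have $W'\cap W=S$. Extend a basis of $S$ to a basis of $W'$. The $r-s$ added vectors, applied to $A$, give uniform rows that are independent of $QA$. For $W_{J'}=W'$ to hold, $J'$ must lie among the $h+z(S,Y)$ columns of $A$ annihilated by $S$. The added rows must also vanish on $J'$, which has probability $q^{-(r-s)h}$. Deleting the columns $J'$ from $SQA$ leaves a column permutation of $SY$. Hence, independently, the remaining entries give a member of $\cP$ with probability $p(S,Y)$.

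Summing over $S$, $W'$ and $J'$ shows that these pairs contribute at most $16\Delta\,\ex Z$. The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PG}]
Call a matrix with $r$ rows \emph{covering} if its columns represent every point of $PG(r-1,q)$. Let $\nu_m=\binom mh\sigma(m-h,\zeta)$. A uniform $r\times b$ matrix is covering with probability at most $\sigma(b,\zeta)$. Hence
\begin{equation}\label{eq:PGlow}
\pr(\tPG\le m)\le\nu_m+o(1)\qquad\text{if }m-n\to\infty.
\end{equation}

\begin{claim}\label{claim:PG}
If $\zeta=O(n)$ and $\zeta\le b=O(\zeta)$, then $\pr(\tPG>m)\le o(1)+O(1/\nu_m)$.
\end{claim}

We prove the claim at the end. If $\zeta\sim xn$ with $x>0$, and $\zeta\le b\sim\lambda\zeta$, then Lemma~\ref{lem:bins}(b) gives
\begin{equation}\label{eq:nu}
n^{-1}\log\nu_m\to H(\lambda x)-x\Psi(\lambda).
\end{equation}
As $\lambda$ grows from $1$, this limit increases strictly from $H(x)-x$ to infinity.

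For (a), take $b=\zeta$. If $\zeta=\Theta(n)$ then $\nu_m\to\infty$ by~\eqref{eq:nu}, since $H(x)>x$ for $0<x<x_0$. If $\zeta=o(n)$ then $\nu_m\ge(h/(e\zeta))^\zeta\to\infty$. So a.a.s.\ $\tPG\le h+\zeta$. Equality follows from~\eqref{eq:PGlow}, as $\nu_{h+\zeta-1}=0$.

For (b), equation~\eqref{eq:nu} gives $m^*=O(n)$ and the stated asymptotics. For $m=O(n)$ we have
\[
\nu_{m+1}\ge\frac{m+1}{m+1-h}\,\nu_m\ge(1+\Omega(1))\nu_m .
\]
So $\nu_{m^*-f}\to0$ and $\nu_{m^*+f}\to\infty$. Now apply~\eqref{eq:PGlow} and Claim~\ref{claim:PG}.

For (c), put $\Lambda=\log(\zeta/n)\to\infty$ and fix a small $\eps>0$. If $m=\lfloor(1-\eps)\zeta\Lambda\rfloor$, then Lemma~\ref{lem:bins}(c) gives
\[
\log\nu_m\le n\log(em/n)-\zeta(1-1/\zeta)^m\le O(n\Lambda)-ne^{\eps\Lambda/2}\to-\infty.
\]
This proves the lower bound. If $r>\log^2n$ then $\Lambda\sim\log\zeta$, and the upper bound follows from Theorem~\ref{thm:old}(b). So let $r\le\log^2n$, and take $b=\lceil(1+2\eps)\zeta\Lambda\rceil$. Let $\cP$ consist of the covering matrices with at most $2b/3$ columns in any hyperplane.

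A Poisson number of uniform columns, with mean $(1+\eps)\zeta\Lambda$, misses the points independently, each with probability $o(n/\zeta)$. So these columns are covering with probability $e^{-o(n)}$. Their number exceeds $b$ with probability $e^{-\Omega(b)}$, and the hyperplane condition fails for $b$ columns with probability at most $q^re^{-\Omega(b)}$. As $b=\omega(n)$, we get $p=e^{-o(n)}$. Every $z(S,Y)$ in~\eqref{eq:Delta} is at most $2b/3$, so
\[
\Delta\le q^{r^2}\left(\frac{h+2b/3}{h+b}\right)^h\binom mh\le e^{o(n)}(3/4)^h\mu=o(\mu).
\]
By Lemma~\ref{lem:contract}, a.a.s.\ $\tPG\le h+b\le(1+3\eps)\zeta\Lambda$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:PG}]
Let $\cP$ consist of the covering matrices that have no zero column and have at most $b/\sqrt r$ columns in any subspace of dimension at most $r/2$. The first two conditions hold with probability $(1-q^{-r})^b\sigma(b,\zeta)=\Theta(\sigma(b,\zeta))$. The third fails with probability at most $q^{r^2}2^bq^{-b\sqrt r/2}=e^{-\omega(\zeta)}$. Since $\sigma(b,\zeta)\ge e^{-\zeta}$, we have $p=\Theta(\sigma(b,\zeta))$ and $\mu=\Theta(\nu_m)$. By Lemma~\ref{lem:contract}, it suffices to show that $\Delta\le O(1)+o(\mu)$.

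Fix $Y\in\cP$. The term $S=\FF_q^r$ in~\eqref{eq:Delta} equals $1$. There are $e^{o(\zeta)}$ other terms. Consider one of them, with $1\le s=\dim S<r$ and $z=z(S,Y)$. As $Y$ is covering, $b-z\ge q^{r-1}\ge\zeta/2$. Therefore
\begin{equation}\label{eq:zeros}
\binom{h+z}{h}\le\binom mh\left(\frac bm\right)^{\zeta/2}.
\end{equation}
If $\zeta=o(n)$ this is at most $\mu e^{-\omega(\zeta)}$, and we are done. So assume that $\zeta=\Theta(n)$.

Group the points of $PG(r-1,q)$ by their first $s$ coordinates, up to scaling. The zero class has $k_0=[r-s]_q$ points, and each of the other $[s]_q$ classes has $k_i=q^{r-s}$ points. Each column of $SY$ specifies a class; say $b_i\ge k_i$ columns specify class $i$. After the uniform rows are appended, each nonzero column is a uniform point of its class. Hence
\[
p(S,Y)\le\prod_i\sigma(b_i,k_i),\qquad\sum_ib_i=b,\qquad\sum_ik_i=\zeta.
\]

If $s\le r/2$, there are $O(\sqrt n)$ classes. Lemma~\ref{lem:bins}(a,b) and the convexity of $\Psi$ give
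\[
p(S,Y)\le\exp\big(-\zeta\Psi(b/\zeta)+o(n)\big)=pe^{o(n)}.
\]
By~\eqref{eq:zeros}, the term is at most $\mu e^{-\Omega(n)}$.

If $s>r/2$, then $z\le b/\sqrt r=o(n)$, so $\binom{h+z}{h}=e^{o(n)}$. Put $\zeta'=\zeta-k_0\ge\zeta/2$. For $i\ne0$ we have $k_i\ge2$, and so $(1-1/k_i)^{k_i}\ge1/4$. Lemma~\ref{lem:bins}(c) and Jensen's inequality give
\[
p(S,Y)\le\exp\Big(-\sum_{i\ne0}k_i4^{-b_i/k_i}\Big)\le\exp\big(-\zeta'4^{-b/\zeta'}\big)=e^{-\Omega(n)}.
\]
So the term is $e^{-\Omega(n)}$. Summing over $S$ completes the proof.
\end{proof}

\section{Connectivity}\label{sec:conn}

Put $w=k-1$, so that $w\to\infty$ and $w\le n-2$. Let $u_a(m)=\binom ma(q-1)^aq^{n-m}$. Thus $m_k$ is the least $m\ge n$ with $u_w(m)\le1$, and
\begin{equation}\label{eq:ratio}
\frac{u_w(m+1)}{u_w(m)}=\frac{m+1}{q(m+1-w)}\ge\frac1q .
\end{equation}
The next lemma is elementary, and its proof is in the Appendix.

\begin{lemma}\label{lem:window}
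There is $\delta=\delta(q)>0$ such that the following hold for large $n$, uniformly for $|m-m_k|\le\log\log n$.
\begin{enumerate}[(a)]
\item $(2+\delta)w\le m\le4.6n$ and $u_w(m)\le q^{|m-m_k|}$.
\item $\binom mw\ge4^wn^{\omega(1)}$, and $B:=q^{m-n-w}$ satisfies $B\ge\binom mw2^{-w}/n\ge n^{\omega(1)}$.
\item If $w\ge0.99n$ then $2^mB^{-2}=e^{-\Omega(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conn}(a,b)]
Let $f\le\log\log n$, and consider steps $m$ with $|m-m_k|\le f$. By Lemma~\ref{lem:window}(b), $m-n\to\infty$, so a.a.s.\ $A_m$ has rank $n$ at all these steps. By Lemma~\ref{lem:window}(a), the ratio in~\eqref{eq:ratio} is at most $(2+\delta)/(2+2\delta)<1$. Hence $u_w(m_k-f)\to\infty$ and $u_w(m_k+f)\to0$.

Take $m=m_k-f$, and count up to scaling the nonzero row vectors $y$ such that $yA_m$ has exactly $w$ nonzero entries. This is a sum of pairwise independent indicators with mean $\Theta(u_w(m))$, so it is a.a.s.\ positive. Then there is a cocircuit with at most $w$ elements. In rank $n$, any such cocircuit and its complement show that $\kappa\le w$. So a.a.s.
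\begin{equation}\label{eq:connlow}
m_k-f<\tcog\le\tconn.
\end{equation}

Now suppose that $A_m$ has rank $n$ and $\kappa(M[A_m])\le w$. Take a partition $(V_1,V_2)$ into non-spanning sets with $\rk(V_1)+\rk(V_2)\le n+w-1$ and $\rk(V_1)\ge\rk(V_2)$. We may move into $V_1$ every column in its span. Say that the resulting partition has \emph{type} $(d,a,i)$ if $\rk(V_1)=n-d$, $\rk(V_2)=a$ and $|V_2|=a+i$. Then
\[
1\le d\le a\le\min\{w+d-1,\,n-d\}.
\]
Let $F_1$ and $F_2$ be the spans of the two parts. The columns in $V_2$ lie in $F_2\setminus F_1$, which has at most $q^a(1-q^{-d})$ vectors. Summing over $F_1$, $F_2$ and $V_2$ with~\eqref{eq:basic}, the probability that type $(d,a,i)$ occurs is at most
\[
P(d,a,i)=16\binom{m}{a+i}(1-q^{-d})^{a+i}\,q^{-d(m-n-a+d)}\,q^{-(n-a-d)i}.
\]

\emph{Types with $d\ge2$.} Here $P(d,a,i)\le16\binom m{a+i}B^{-d}q^{-(n-a-d)i}\le16\cdot2^mB^{-d}$. By Lemma~\ref{lem:window}, this is $e^{-\Omega(n)}$ if $d>n/400$ or $w\ge0.99n$. Otherwise $n-a-d\ge n/200$. Using $\binom m{a+i}\le\binom mwm^{d+i}$, we then get
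\[
P(d,a,i)\le16\binom mw\Big(\frac mB\Big)^d\big(mq^{-n/200}\big)^i\le16\binom mw\Big(\frac mB\Big)^2\le\frac{16m^2n^24^w}{\binom mw}=n^{-\omega(1)}.
\]
There are $O(n^3)$ types, so those with $d\ge2$ have total probability $n^{-\omega(1)}$.

\emph{Types with $d=1$.} Here $a\le w$ and $P(1,a,0)=16u_a(m)/q$. Since $u_{a-1}(m)/u_a(m)\le a/(m-a)\le1/(1+\delta)$, we have $\sum_aP(1,a,0)=O(u_w(m))$. Moreover,
\[
\frac{P(1,a,i+1)}{P(1,a,i)}\le\frac{m-a}{a}(q-1)q^{a-n}\le\eta:=\max\{0.92\,q^{k+1-n},\,1/n\}.
\]
Indeed, the middle expression is exponentially small if $a<0.99n$. If $a\ge0.99n$, we use $(m-a)/a<3.65$ and $q-1\le q^2/4$. As $k\le n-1$, we have $\eta\le0.92$. So the types with $d=1$ have total probability $O(u_w(m))$, and those with $d=1$ and $i\ge1$ have total probability $O(\eta u_w(m))$.

At $m=m_k+f$ these bounds show that a.a.s.\ no type occurs. With~\eqref{eq:connlow}, this gives $\tconn=m_k+O_p(1)$. If $k\sim tn$ and $m\sim(1+y)n$, then $n^{-1}\log u_w(m)\to\Phi_t(y)$. Hence $m_k\sim(1+y_t)n$, which completes (a).

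If $n-k\to\infty$ then $\eta\to0$, and we choose $f$ with $fq^f\eta\to0$. By a union bound, a.a.s.\ only types $(1,a,0)$ occur at the steps with $|m-m_k|\le f$. For such a type, $V_2$ is a cocircuit of size $a\le w$. Both hitting times a.a.s.\ lie among these steps, so they coincide. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}(c)]
We have $m<\tau_{\texttt{n-conn}}$ exactly when two distinct hyperplanes cover the columns of $A_m$. Equivalently, $xA_m$ and $yA_m$ have disjoint supports for some linearly independent $x,y$. Up to scaling and order, the expected number of such pairs is
\[
\binom{[n]_q}{2}\Big(\frac{2q-1}{q^2}\Big)^m=\Theta\bigg(\Big(\frac{2q-1}{q^2}\Big)^{m-\hat m}\bigg).
\]
This gives the upper bound, as in~\cite{KO84}.

For the lower bound let $m=\lfloor\hat m\rfloor-f$ and $\pi=(q-1)/(2q-1)$. Call a pair \emph{typical} if the two supports are disjoint and both have size within $m^{2/3}$ of $\pi m$. Let $Z$ count the typical pairs. Given disjointness, each size has distribution $\operatorname{Bin}(m,\pi)$, so $\ex Z\to\infty$.

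The definition of $\hat m$ gives $q^n=(q/\sqrt{2q-1})^me^{o(n)}$. Consequently
\begin{equation}\label{eq:two}
q^{n-\pi m}=e^{-\Omega(n)}\qquad\text{and}\qquad q^{n-m}4^{\pi m}=e^{-\Omega(n)}.
\end{equation}
The first estimate amounts to $q^{2q}<(2q-1)^{2q-1}$, which follows from the strict convexity of $x\log x$ on $[1,2q-1]$. The second amounts to $4^\pi<\sqrt{2q-1}$. This holds for $q\ge3$ since $\pi<1/2$, and for $q=2$ since $4^{1/3}<\sqrt3$.

Condition on values of $xA_m$ and $yA_m$ that make $\{x,y\}$ typical. If $z\in\spn{x,y}$ is not a multiple of $x$ or $y$, then $zA_m$ has support of size $2\pi m+o(n)$. So $\spn{x,y}$ contains no other typical pair. Pairs whose plane meets $\spn{x,y}$ trivially are independent of the conditioning, and contribute at most $\ex Z$ to the conditional mean of $Z$. It remains to count typical pairs $\{x',y'\}$ whose plane meets $\spn{x,y}$ in one of its $q+1$ lines $\spn z$.

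Suppose that $z$ is a multiple of $x$ or $y$. Comparing support sizes, we may take $x'=z$. Then the uniform vector $y'A_m$ must vanish on the support of $zA_m$. The expected number of such $y'$ is at most $q^{n-\pi m+o(n)}$.

Otherwise we may scale so that $z=x'+y'$. Then the uniform vector $x'A_m$ must be obtained from $zA_m$ by replacing some entries with zero. The expected number of such $x'$ is at most $q^{n-m}2^{2\pi m+o(n)}$.

By~\eqref{eq:two}, $\ex Z^2\le\ex Z\,(1+\ex Z+o(1))$, so a.a.s.\ $Z>0$. This proves that $\tau_{\texttt{n-conn}}=\hat m+O_p(1)$. Finally,
\[
u_a(m)=q^{a+n}\Big(\frac{2q-1}{q^2}\Big)^m\pr(\operatorname{Bin}(m,\pi)=a).
\]
Since $\pi\hat m-n=\Omega(n)$ by~\eqref{eq:two}, we get $u_{n-2}(\lfloor\hat m\rfloor)=e^{-\Omega(n)}$. By~\eqref{eq:ratio}, $m_{n-1}\le\hat m-\Omega(n)$.
\end{proof}

\section{Critical number}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
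Fix $\beta>0$, and run the process for a Poisson number of steps with mean $\beta dnq^n\log q/(q^d-1)$. This number is a.a.s.\ asymptotic to its mean. The points of $PG(n-1,q)$ are now missed independently, each with a probability $p$ satisfying $p^{[d]_q}=q^{-\beta dn}$.

Let $Z$ count the $d$-dimensional subspaces all of whose points are missed. By~\eqref{eq:basic}, $\ex Z\le4q^{(1-\beta)dn}$, which is $o(1)$ if $\beta>1$.

Let $\beta<1$. A random $d$-dimensional subspace contains a given $j$-dimensional one with probability at most $q^{-j(n-d)}$. Also $[j]_q/[d]_q\le j/d$ for $j\le d$. Hence
\[
\frac{\operatorname{Var}Z}{(\ex Z)^2}\le\sum_{j=1}^d\gbinom djq^{-j(n-d)}p^{-[j]_q}\le4\sum_{j\ge1}q^{-j((1-\beta)n-2d)}=o(1).
\]
So a.a.s.\ $Z>0$. The theorem follows by monotonicity.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
(a) By~\eqref{eq:ratio}, $u_w(m)$ is log-concave in $m$. We have $u_w(n)>1$ and $u_w(n+w)\ge((n+w)/(2w))^w>1$, so $m_k>n+w$. Therefore
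\[
q^{m_k-n-w}\ge\binom{m_k}{w}(1-1/q)^w\ge\binom{2w}{w}2^{-w}\ge\frac{2^w}{2w+1}.
\]
Thus $m_k\ge n+(1+2\delta)w$ for some $\delta=\delta(q)\in(0,1)$. This is at least $(2+\delta)w+\delta n$, which gives the lower bound on $m$.

Next, $\binom{\lceil4.5n\rceil}{n}=O(10.9^n)$, whereas $q^{3.5}/(q-1)\ge2^{3.5}>11.3$. So $u_w(\lceil4.5n\rceil)<1$, which gives the upper bound on $m$. In this range the ratio in~\eqref{eq:ratio} lies between $1/q$ and $1$. As $u_w(m_k)\le1$, the bound on $u_w(m)$ follows.

(b) We have
\[
\binom mw\ge\binom{2w}w\Big(\frac m{2w}\Big)^w\ge\frac{4^w}{2w+1}\Big(\frac m{2w}\Big)^w.
\]
The last factor is at least $(\sqrt n/2)^w$ if $w\le\sqrt n/2$, and at least $(1+\delta/2)^{\sqrt n/2}$ otherwise. In both cases it is $n^{\omega(1)}$. The bound on $B$ follows from $B=\binom mw(1-1/q)^w/u_w(m)$ and $u_w(m)\le n$.

(c) Put $y=m/w\in[2+\delta,5]$. By (b) and Stirling's formula,
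\[
2^mB^{-2}\le\exp\big(-w\,[\,2H(y-1)-(y+2)\log2\,]+o(n)\big).
\]
The expression in square brackets is concave in $y$. It vanishes at $y=2$ and equals $\log(5^{10}/2^{23})>0$ at $y=5$. It is therefore bounded below by a positive constant on $[2+\delta,5]$.
\end{proof}

\end{document}
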